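\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\de}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An area theorem and Prawitz's theorem]{An area theorem for Loewner chains and Prawitz's theorem in $S^0(\B^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

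\begin{abstract}
We prove an area theorem for the transition maps of Loewner chains in the ball, in which the Jacobian may be raised to any power larger than $1/2$. As an application we extend Prawitz's theorem to every dimension: the class $S^0(\B^n)$ is a compact subset of a Hardy space $H^p$, with $p=p(n)>0$. In particular, starlike maps, support points of $S^0(\B^n)$, and all maps which embed into a normalized Loewner chain have finite boundary values almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\B^n$ the Euclidean unit ball of $\C^n$, by $\D$ the unit disc, and by $\sigma$ the rotation invariant probability measure on $\de\B^n$. A family $(f_t)_{t\geq0}$ of univalent maps $\B^n\to\C^n$ with increasing images, $f_t(0)=0$ and $d(f_t)_0=e^t{\sf id}$ is called a {\sl normalized Loewner chain}. Its {\sl transition maps} are $\v_{s,t}:=f_t^{-1}\circ f_s$, $s\leq t$. The chain is {\sl normal} when $\{e^{-t}f_t\}$ is a normal family, and $S^0(\B^n)$ is the set of initial elements of normal chains. This class is compact, contains the normalized starlike maps, and for $n=1$ consists of all normalized univalent functions (see \cite{GHK}, \cite{GK}). It is the usual setting for extremal problems in higher dimension (see \cite{BR}).

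In dimension one the support points of the class are unbounded, but a theorem of Prawitz \cite{Pr} limits their size on the boundary: $S^0(\D)$ is a bounded subset of the Hardy space $H^p$ for every $p<1/2$. Thus every univalent function has finite boundary values almost everywhere.

In higher dimension univalence alone gives no such bound: a shear $(z_1+g(z_2),z_2)$ belongs to no Hardy space if $g$ grows fast enough. For $f\in S^0(\B^n)$ one has the growth theorem
\begin{equation}\label{growth}
\frac{\|z\|}{(1+\|z\|)^2}\leq\|f(z)\|\leq\frac{\|z\|}{(1-\|z\|)^2}
\end{equation}
(see \cite{GHK}) and a corresponding estimate for $df$ \cite{BG}. Such bounds do not imply the existence of boundary values. The boundary behavior of convex maps is well understood \cite{BGa}, but we know of no earlier result giving finite boundary values almost everywhere for $S^0(\B^n)$, or even for starlike maps, when $n\geq2$.

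The bounded support point found by Bracci \cite{B} shows where the difficulty lies. It is generated by the vector field $(-z_1+\frac{3\sqrt3}{2}z_2^2,-z_2)$, which is tangent to the sphere along the whole boundary of the disc $\lambda\mapsto(\lambda^2/\sqrt3,\sqrt{2/3}\,\lambda)$ through the origin. So a Loewner flow can hold, to first order, all the harmonic measure of such a disc on the sphere. Since the ball has inner functions \cite{Al}, it is conceivable that a flow could hold most of $\sigma$ there. Our main result shows that this cannot go on for long.

\begin{theorem}\label{main}
For every $n\geq2$ there exist $p>0$ and $C>0$ such that
\[
\sup_{0<r<1}\int_{\de\B^n}\|f(r\zeta)\|^p\,d\sigma(\zeta)\leq C\qquad\forall f\in S^0(\B^n).
\]
Moreover, $S^0(\B^n)$ is compact in $H^p$: a sequence in $S^0(\B^n)$ which converges uniformly on compacta converges in $H^p$.
\end{theorem}

Hence extremal problems for functionals which depend continuously on the boundary values in $L^p(\sigma)$ have solutions in $S^0(\B^n)$. We also get a necessary condition for embeddability into Loewner chains. Admissible limits are meant in the sense of Kor\'anyi and are denoted by a star.

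\begin{corollary}\label{fatou}
Let $(f_t)$ be a normalized Loewner chain in $\B^n$, not necessarily normal. Then $f_0$ has finite admissible limits almost everywhere, and
\[
\sigma\{\zeta:\|\v_{0,t}^*(\zeta)\|>1/2\}\leq Ce^{-pt}\qquad\forall t\geq0,
\]
where $p,C>0$ depend only on $n$.
\end{corollary}

Theorem \ref{main} rests on a new area theorem. Let $\rho$ be the Kobayashi distance, normalized by $\rho(0,z)=\log\frac{1+\|z\|}{1-\|z\|}$. Let $B(w,r)$ denote its closed balls, and $dv$ the invariant volume. For a holomorphic self-map $\Psi$ of $\B^n$, let $|d\Psi_z|\leq1$ be the norm of the differential with respect to the Kobayashi metric, and let
\[
J_\Psi(z):=|\det d\Psi_z|^2\left(\frac{1-\|z\|^2}{1-\|\Psi(z)\|^2}\right)^{n+1}\leq1
\]
be the Jacobian with respect to $dv$.

\begin{theorem}\label{area-intro}
For every $\kappa>1/2$ there exist $q,C>0$, depending only on $\kappa$ and $n$, such that every transition map $\v=\v_{0,T}$ of a normalized Loewner chain in $\B^n$ satisfies
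\[
\int_{\v^{-1}(B(w,1))}|d\v_z|^q\,J_\v(z)^\kappa\,dv(z)\leq C\qquad\forall w\in\B^n.
\]
\end{theorem}

For $\kappa=1$ and $q=0$ this is the change of variables formula, which is enough in dimension one. In general, the sphere of radius $k$ meets about $e^{nk}$ disjoint unit balls. A given univalent map which sends this sphere into a bounded region has there a Jacobian of geometric mean about $e^{-(n+1)k}$. One therefore needs an exponent $\kappa<n/(n+1)$, and Theorem \ref{area-intro} provides one for all $n\geq2$.

The exponent $1/2$ comes from a quantitative form of the fact that zero sets of nonnegative strictly plurisubharmonic functions are totally real \cite{HW}. We apply it in Section \ref{self} to the defect in the Schwarz lemma, measured by Calabi's diastasis \cite{Ca}. In Section \ref{areasec} we iterate the resulting estimate along a chain and prove Theorem \ref{area-intro}. In Section \ref{walk} we bound the oscillation of transition maps along a random walk. Section \ref{hardy} concludes with an iteration of John--Nirenberg type; for the link between univalence and bounded mean oscillation in the disc see \cite{Ba}.

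\section{Preimages under univalent self-maps}\label{self}

From now on $n\geq2$ and $\B:=\B^n$. The letters $c,C$ denote positive constants which depend only on $n$ and on parameters already fixed. Diameters refer to $\rho$. Recall that $\rho$ comes from an invariant Hermitian metric of pinched negative curvature, and that $v(B(z,r))\leq Ce^{nr}$.

A finite set is {\sl separated} if its points have mutual distances $>1$. Fix a Borel partition of $\B$ into {\sl cells} of diameter at most $2$, each containing a ball of radius $1/2$. A finite set with at most one point in each cell is a union of $C$ separated sets. Hence, if $\mu$ is a measure with $\mu(Q)\leq h(x)$ for every cell $Q$ and every $x\in Q$, then for Borel $g\geq0$
\begin{equation}\label{cells}
\int g\,d\mu\leq C\sup_{E\text{ separated}}\ \sum_{x\in E}g(x)h(x).
\end{equation}

We also use the following consequence of Montel's theorem and the Schwarz lemma.
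\begin{itemize}
\item[(S)] If $\gamma_j:\D\to\B$ are holomorphic and $|d(\gamma_j)_0|\to1$, then, after composition with automorphisms of $\B$, they converge uniformly on compacta to $\lambda\mapsto\lambda e_1$.
\end{itemize}

\subsection{The Jacobian and the defect} Let
\[
\delta(z,w):=\log\frac{|1-\langle z,w\rangle|^2}{(1-\|z\|^2)(1-\|w\|^2)}=2\log\cosh\frac{\rho(z,w)}2.
\]
For a univalent self-map $\Psi$ of $\B$ put
\[
\tau_\Psi:=-\log J_\Psi\geq0,\qquad\Theta_\Psi(z,w):=\delta(z,w)-\delta(\Psi(z),\Psi(w)).
\]
Since $\delta$ is an increasing $1$-Lipschitz function of $\rho$,
\begin{equation}\label{defect}
0\leq\Theta_\Psi(z,w)\leq\rho(z,w)-\rho(\Psi(z),\Psi(w)).
\end{equation}
The definitions give at once that
\begin{equation}\label{ph}
\tau_\Psi-(n+1)\Theta_\Psi(\cdot,w)\quad\text{is pluriharmonic for every }w\in\B.
\end{equation}

\begin{lemma}\label{harnack}
The function $\tau_\Psi$ is plurisubharmonic. There is $H=H(n)\geq2$ such that $\tau_\Psi(z')\leq H\tau_\Psi(z)$ whenever $\rho(z,z')\leq1$.
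\end{lemma}

\begin{proof}
Suppose $\Psi(0)=0$, and let $\lambda_j\in(0,1]$ be the eigenvalues of $d\Psi_0^*d\Psi_0$. Then $\tau_\Psi(0)=-\sum\log\lambda_j$, while the Levi form of $\tau_\Psi$ at $0$ has eigenvalues $(n+1)(1-\lambda_j)\geq0$. By invariance, $\tau_\Psi$ is plurisubharmonic and $0\leq\tilde\Delta\tau_\Psi\leq C\tau_\Psi$ on $\B$, where $\tilde\Delta$ is the invariant Laplacian. Thus $\tilde\Delta\tau_\Psi=V\tau_\Psi$ with $0\leq V\leq C$, and Harnack's inequality \cite[Thm. 8.20]{GT} applies.
\end{proof}

\subsection{Covering the preimage of a small set} Fix $\omega\in\de\B$. No constant below depends on this choice. Let $\nu(z)$ be the unit tangent vector at $z$ of the geodesic ray from $z$ to $\omega$.

\begin{definition}
A holomorphic self-map $\Psi$ of $\B$ is {\sl $\e$-straight at $z$} if the vector $d\Psi_z\nu(z)$ has Kobayashi length at least $1-\e$.
\end{definition}

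We show that straight points are much fewer than a volume count would allow.

\begin{lemma}\label{cover}
There is $C_0=C_0(n)$ with the following property. For every $M\geq1$ there exist $\eta=\eta(M)$ and $\e=\e(M)$ in $(0,1)$ such that, if $\Psi$ is a univalent self-map of $\B$, $E\subset\B$, $\diam\Psi(E)\leq\eta$, and $\tau_\Psi(a)\leq M$ for some $a\in E$, then:
\begin{itemize}
\item[(i)] $\diam E\leq1$ and $|\tau_\Psi-\tau_\Psi(a)|\leq1$ on $E$;
\item[(ii)] $E$ splits into at most $C_0e^M$ sets of diameter $\leq\eta$;
\item[(iii)] the set $E'$ of points of $E$ where $\Psi$ is $\e$-straight splits into at most $C_0e^{M/2}$ sets of diameter $\leq\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$, and $\eta$ is small in terms of $M$. Assume $a=\Psi(a)=0$ and put $L:=d\Psi_0$. Then $\|L\|\leq1$ and $|\det L|^2\geq e^{-M}$. By the Cauchy estimates and the inverse function theorem, $\Psi$ has a local inverse on a ball about $0$, with radius and Lipschitz constant $\Lambda\geq1$ depending only on $M$ and $n$. Since $\Psi$ is injective and $\|\Psi\|\leq\eta/2$ on $E$, we get
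\begin{equation}\label{ellipsoid}
\|z\|\leq\Lambda\eta,\qquad\|Lz\|\leq\eta\qquad\forall z\in E.
\end{equation}
This implies (i). An ellipsoid of Euclidean volume $V$ which contains $\{\|z\|\leq\eta\}$ is covered by $CV\eta^{-2n}$ Euclidean balls of radius $\eta/8$. Applied to $\{\|Lz\|\leq\eta\}$, this gives (ii).

For (iii), assume $E'\neq\emptyset$ and move the base point to a point of $E'$. By (i) the preceding discussion holds with $M+1$ in place of $M$. Geodesic rays with the same endpoint are uniformly asymptotic. So there is $R=R(\eta)$ such that the point $b$ at distance $R$ on the ray from $0$ to $\omega$ lies within $\eta^4/4$ of a point $b_z$ on the ray from $z$, for every $z\in E$. If $\e$ is small, (S) applied to $\Psi$ on the complex geodesic containing this ray gives
\[
\rho(z,b_z)-\rho(\Psi(z),\Psi(b_z))\leq\eta^4/2\qquad\forall z\in E'.
\]
By \eqref{defect}, the function $\theta:=\Theta_\Psi(\cdot,b)$ is nonnegative on $\B$ and at most $\eta^4$ on $E'$.

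On $\{\|z\|\leq1/2\}$ the derivatives of $\theta$ of orders $1$ to $3$ are bounded by $C$, independently of $b$. As $\theta\geq0$ and $\theta(0)\leq\eta^4$, it follows that $\|\nabla\theta(0)\|\leq C\eta^2$. The Levi form of $\theta$ at $0$ is $\|z\|^2-\|Lz\|^2$. Hence there is a complex quadratic form $Q$ such that $P(z):=\|z\|^2+\Re Q(z)$ satisfies
\[
\big|\theta(z)-P(z)+\|Lz\|^2\big|\leq C\Lambda^3\eta^3\qquad\text{for }\|z\|\leq\Lambda\eta.
\]
Together with \eqref{ellipsoid}, this shows that $E'\subset\{P\leq2\eta^2\}$. Using $\theta\geq0$ on the sphere $\|z\|=\Lambda\eta$ and homogeneity, we also get
\[
P(z)\geq\|Lz\|^2-C\Lambda\eta\|z\|^2\geq\tfrac12\|Lz\|^2\qquad\forall z\in\C^n.
\]
Choose unitary coordinates $z=x+iy$ in which $Q=\sum s_jz_j^2$ with $s_j\geq0$. Then $P=\sum(1+s_j)x_j^2+\sum(1-s_j)y_j^2$, so $s_j<1$. Restrict the last inequality to $x=0$. Since $\log\det$ is concave on positive Hermitian matrices,
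\[
\prod(1-s_j)\geq2^{-n}\det\frac{L^*L+\overline{L^*L}}2\geq2^{-n}\det L^*L\geq2^{-n}e^{-M-1}.
\]
So the ellipsoid $\{P\leq2\eta^2\}$ contains $\{\|z\|\leq\eta\}$ and has volume at most $Ce^{M/2}\eta^{2n}$. This proves (iii).
\end{proof}

A map may be almost isometric in a direction other than $\nu$. It is then straight at most points of a large disc tangent to that direction:

\begin{lemma}\label{straight}
For every $\e\in(0,1)$ there is $D>0$ such that for every $\ell\geq1$ there is $\al\in(0,1)$ with the following property. Let $\gamma:\D\to\B$ and $\Psi:\B\to\B$ be holomorphic, with $|d(\Psi\circ\gamma)_0|\geq1-\al$. Then
\[
\{\lambda\in\D:\rho(0,\lambda)\leq\ell,\ \Psi\text{ is not $\e$-straight at }\gamma(\lambda)\}
\]
has diameter at most $D$.
\end{lemma}

\begin{proof}
Suppose that for given $D$ and $\ell$ no $\al$ works. Let $\al\to0$, apply (S) to $\gamma$ and to $\Psi\circ\gamma$, and pass to a subsequence. We obtain a self-map $\Psi$ which fixes the disc $\D e_1$ pointwise, a point $\omega=(\omega_1,\omega')\in\de\B$, and two points of the disc at distance at least $D$ where $d\Psi(\nu)$ has length at most $1-\e$. Conjugating by an automorphism, we may take these points to be $0$ and $\lambda_0e_1$.

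Let $s(\lambda)$ be the length of the component of $\nu(\lambda e_1)$ orthogonal to the disc. Then $d\Psi(\nu)$ has length at least $1-2s(\lambda)$, so $s(0),s(\lambda_0)\geq\e/2$. Moving $\lambda e_1$ to the origin, we find
\[
s(\lambda)=\frac{\|\omega'\|\sqrt{1-|\lambda|^2}}{|1-\overline\lambda\omega_1|}.
\]
From $s(0)\geq\e/2$ we get $1-|\omega_1|\geq\e^2/8$. Then $s(\lambda_0)\geq\e/2$ gives $\sqrt{1-|\lambda_0|^2}\geq\e^3/16$. This is impossible if $D$ is large in terms of $\e$.
\end{proof}

\section{The area theorem}\label{areasec}

\subsection{The Jacobian along a chain} Let $(f_t)$ be a normalized Loewner chain. Its transition maps are univalent, depend continuously on $(s,t)$, and solve
\[
\frac{\de\v_{s,t}(z)}{\de t}=G(\v_{s,t}(z),t)\qquad\text{for a.e. }t\geq s.
\]
Here $G$ is measurable in $t$ and holomorphic in $z$, with $G(0,t)=0$, $dG(\cdot,t)_0=-{\sf id}$ and $\Re\langle G(z,t),z\rangle\leq0$ (see \cite[Chapter 8]{GK}). Write
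\[
z(t):=\v_{0,t}(z),\qquad\tau_{s,t}:=\tau_{\v_{s,t}},\qquad\tau_t:=\tau_{0,t}.
\]
By Liouville's formula,
\begin{equation}\label{clock}
\tau_{s,t}(z)=\int_s^t\psi_u(\v_{s,u}(z))\,du,
\end{equation}
where
\[
\psi_u(z):=-2\Re\operatorname{tr}dG(\cdot,u)_z-2(n+1)\frac{\Re\langle G(z,u),z\rangle}{1-\|z\|^2}.
\]
If $(\phi_h)$ is the semigroup generated by $G(\cdot,u)$, then $\psi_u=\lim_{h\to0}\tau_{\phi_h}/h$ locally uniformly. By Lemma \ref{harnack}, $\psi_u$ is nonnegative and plurisubharmonic, and
\begin{equation}\label{psi}
\psi_u(0)=2n,\qquad\psi_u(z')\leq H\psi_u(z)\quad\text{if }\rho(z,z')\leq1.
\end{equation}

\begin{definition}\label{contractions}
Given $\al\in(0,1)$, the {\sl number of contractions} $m_T(z)$ is the largest $m\geq0$ for which there are times $0=s_0<\dots<s_m\leq T$ with
\[
|d(\v_{s_{j-1},s_j})_{z(s_{j-1})}|\leq1-\al,\qquad j=1,\dots,m.
\]
\end{definition}

Each of these intervals contributes at least $\al$ to $\tau_T(z)$, so $m_T(z)$ is finite. It is nondecreasing in $T$ and upper semicontinuous in $z$.

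\subsection{Counting orbits} We prove a stronger, discrete form of Theorem \ref{area-intro}.

\begin{theorem}\label{area}
For every $\kappa>1/2$ there exist $\al\in(0,1)$ and $q,C>0$, depending only on $\kappa$ and $n$, such that
\[
\sum_{z\in E}e^{-\kappa\tau_T(z)-q\,m_T(z)}\leq C
\]
for every normalized Loewner chain, every $T>0$, and every separated set $E$ whose image under $\v_{0,T}$ lies in a ball of radius $1$.
\end{theorem}

Since $|d(\v_{0,T})_z|\leq(1-\al)^{m_T(z)}$, Theorem \ref{area-intro} follows from this and \eqref{cells}, with a different $q$.

\begin{proof}
We choose the constants in the following order. Take $\kappa_0\in(1/2,\kappa)$, and then $M\geq2$ and $q_0>0$ such that
\begin{equation}\label{constants}
2C_0e^{M/2-\kappa_0(M-2)}\leq\tfrac14,\qquad C_0e^{M-q_0/(2H)}\leq\tfrac14.
\end{equation}
Let $\eta=\eta(M)$ and $\e=\e(M)$ be given by Lemma \ref{cover}, and $D$ by Lemma \ref{straight}. Take an integer $\ell\geq1$ with $\kappa_0+q_0D/\ell\leq\kappa$, and let $\al$ be given by Lemma \ref{straight}. One more constant $q_1$ is chosen in Step 2.

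\smallskip
{\sl Step 1. Each orbit is replaced by a nearby path which is mostly straight.} Fix $z\in E$. Starting from time $0$, end an interval whenever the norm of the differential of its transition map along the orbit of $z$ reaches $1-\al$. This divides $(0,T]$ into at most $m_T(z)+1$ intervals $(s,s']$, each with $|d(\v_{s,s'})_{z(s)}|\geq1-\al$. Call their left endpoints, including $0$, the {\sl breaks} of $z$.

For one such interval, choose a complex geodesic $\gamma$ with $\gamma(0)=z(s)$ and $|d(\v_{s,s'}\circ\gamma)_0|\geq1-\al$. Put $\gamma_u:=\v_{s,u}\circ\gamma$. Call $u\in(s,s']$ {\sl bad} for $\lambda\in\D$ if $\v_{u,s'}$ is not $\e$-straight at $\gamma_u(\lambda)$, and {\sl good} otherwise.

Pick $\lambda$ at random, with uniform argument and with $\rho(0,\lambda)$ uniform in $[0,\ell]$. By Lemma \ref{straight}, for fixed $u$ the radii $\rho(0,\lambda)$ at which $u$ can be bad lie in an interval of length $D$. The circular means of the subharmonic function $\psi_u\circ\gamma_u$ increase with the radius. Therefore the expectation of
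\begin{equation}\label{cost}
\int_s^{s'}(\kappa_0+q_0\mathbf 1_{\{u\text{ bad}\}})\,\psi_u(\gamma_u(\lambda))\,du
\end{equation}
is at most $\kappa_0+q_0D/\ell$ times the mean of $\tau_{s,s'}\circ\gamma$ on the circle $\rho(0,\lambda)=\ell$. By \eqref{ph} and \eqref{defect}, this mean is at most $\tau_{s,s'}(z(s))+(n+1)\ell$.

Fix $\lambda$ for which \eqref{cost} does not exceed its expectation, and set $x_z(u):=\gamma_u(\lambda)$ on $(s,s']$. Doing this for every interval, we get a path $x_z:(0,T]\to\B$ which is an orbit between consecutive breaks, and
\begin{equation}\label{close}
\rho(x_z(u),z(u))\leq\ell\qquad\forall u\in(0,T].
\end{equation}
Each time $u$ is now good or bad for $z$. Define
\[
c_z(t):=\int_0^t(\kappa_0+q_0\mathbf 1_{\{u\text{ bad}\}})\,\psi_u(x_z(u))\,du+q_1\#\{\text{breaks of $z$ in }[0,t)\}.
\]
By construction,
\begin{equation}\label{total}
c_z(T)\leq\kappa\tau_T(z)+\big(\kappa(n+1)\ell+q_1\big)(m_T(z)+1).
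\end{equation}

\smallskip
{\sl Step 2. Clusters have weight at most $1$.} For $F\subset E$ and $t\in(0,T]$ put $W_t(F):=\sum_{z\in F}e^{-c_z(t)}$. Call $F$ a {\sl cluster at time $t$} if $\diam\{x_z(t):z\in F\}\leq\eta$. Let $\Sigma$ be the supremum of $W_t(F)$ over all times and clusters. It is finite because $E$ is finite. We claim that $\Sigma\leq1$.

Let $F$ be a cluster at time $t$, and let $s(z)$ be the last break of $z$ in $[0,t)$. Put
\[
F_1:=\Big\{z\in F:\int_{s(z)}^t\psi_u(x_z(u))\,du\leq M+1\Big\},\qquad F_2:=F\setminus F_1.
\]

We first estimate $W_t(F_1)$. By \eqref{psi} and \eqref{close}, every $z\in F_1$ satisfies $\tau_{s(z),t}(z(s(z)))\leq M':=H^\ell(M+1)$. The points $z(t)$, $z\in F_1$, form a set of diameter at most $2\ell+1$. So $F_1$ splits into $C$ parts, in each of which these points form a set of diameter at most $\eta(M')$. In one part $F'$, let $u$ be the least of the times $s(z)$. Lemma \ref{cover}(i), applied to $\v_{u,t}$ with $M'$, gives
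\[
\diam\{z(u):z\in F'\}\leq1.
\]
If $u=0$, then $F'$ has one element because $E$ is separated, and $W_t(F')\leq e^{-q_1}$. If $u>0$, then by \eqref{close} $F'$ splits into $C$ clusters at time $u$. Every $z\in F'$ has a break in $[u,t)$, so $W_t(F')\leq Ce^{-q_1}\Sigma$. These constants $C$ do not depend on $q_1$, and we choose $q_1$ so large that
\begin{equation}\label{F1}
W_t(F_1)\leq\tfrac14(1+\Sigma).
\end{equation}

Now suppose $F_2\neq\emptyset$ and fix $a\in F_2$. There are times $s(a)<t_1<t_2<t$ with
\[
\tau_{t_1,t}(x_a(t_1))=M,\qquad\tau_{t_2,t}(x_a(t_2))=M-1.
\]
Every $z\in F_2$ has $s(z)<t_1$. Otherwise Lemma \ref{cover}(i), applied to $\v_{u,t}$ and $\{x_z(u),x_a(u)\}$ for $u\in(s(z),t)$, would give $\tau_{u,t}(x_z(u))\leq M+1$, and letting $u\to s(z)$ we would get $z\in F_1$. Thus all paths $x_z$, $z\in F_2$, are orbits on $[t_1,t]$. For each $u\in[t_1,t_2]$, Lemma \ref{cover} applies to $\v_{u,t}$ and $\{x_z(u):z\in F_2\}$. In particular,
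\begin{equation}\label{together}
\rho(x_z(u),x_a(u))\leq1,\qquad\tau_{u,t}(x_z(u))\geq M-2.
\end{equation}

Let $\mu$ be the probability measure $\psi_u(x_a(u))\,du$ on $[t_1,t_2]$. Let $F_g$ be the set of $z\in F_2$ whose good times have $\mu$-measure at least $1/2$, and let $F_b:=F_2\setminus F_g$.

By Fubini's theorem there is $u\in[t_1,t_2]$ such that the $z\in F_g$ for which $u$ is good carry at least half of $W_t(F_g)$. For these $z$ the map $\v_{u,t}$ is $\e$-straight at $x_z(u)$, since $\v_{t,s'}$ does not increase lengths. By Lemma \ref{cover}(iii) they form at most $C_0e^{M/2}$ clusters at time $u$. Hence, by \eqref{together} and \eqref{constants},
\[
W_t(F_g)\leq2C_0e^{M/2}e^{-\kappa_0(M-2)}\Sigma\leq\tfrac14\Sigma.
\]
For $z\in F_b$, \eqref{psi} and \eqref{together} give $c_z(t)\geq c_z(t_1)+q_0/(2H)$. By Lemma \ref{cover}(ii) at time $t_1$,
\[
W_t(F_b)\leq C_0e^Me^{-q_0/(2H)}\Sigma\leq\tfrac14\Sigma.
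\]
Adding \eqref{F1} and taking the supremum, we obtain $\Sigma\leq\frac14+\frac34\Sigma$. The claim follows.

\smallskip
{\sl Step 3. Conclusion.} By \eqref{close}, the points $x_z(T)$, $z\in E$, form a set of diameter at most $2\ell+2$. So $E$ is a union of $C$ clusters at time $T$, and $W_T(E)\leq C$. The theorem follows from \eqref{total}.
\end{proof}

\section{Oscillation of transition maps along a random walk}\label{walk}

From now on $\kappa:=3/5$, so that $n-\kappa(n+1)>0$. The constants $\al,q$ are those of Theorem \ref{area}.

Let $(Z_k)_{k\geq0}$ be the Markov chain on $\B$ in which $Z_{k+1}$ is chosen on the sphere $\rho(\cdot,Z_k)=1$ according to the measure invariant under the stabilizer of $Z_k$. We write $\PP_z,\E_z$ when $Z_0=z$. Pluriharmonic functions of $Z_k$ are martingales. The law of $Z_k$ is carried by $B(z,k)$ and is invariant under the stabilizer of $z$. A cell meets the sphere of radius $r$ about $z$ in a set of normalized measure at most $Ce^{-nr}$. Therefore
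\begin{equation}\label{law}
\PP_z(Z_k\in Q)\leq Ce^{-n\rho(z,x)}\qquad\text{for every cell $Q$ and every }x\in Q.
\end{equation}

\subsection{Avoiding the almost isometric points} Let $\Psi$ be a univalent self-map of $\B$, and put
\[
X_k:=\Theta_\Psi(Z_k,Z_0),\qquad\xi:=\min\{k\geq0:\tau_\Psi(Z_k)<1\}\in[0,\infty].
\]
Then $0\leq X_k\leq k$ and $|X_{k+1}-X_k|\leq2$. By \eqref{ph},
\begin{equation}\label{mart}
\tau_\Psi(Z_k)-(n+1)X_k\quad\text{is a martingale}.
\end{equation}
The function $\Theta_\Psi(\cdot,z)-\Theta_\Psi(\cdot,x)$ is pluriharmonic. So the conditional expectation of $X_{k+1}-X_k$, given the past and $Z_k=x$, equals $\E_x\Theta_\Psi(Z_1,x)\geq0$. Moreover, there is $c_1=c_1(n)>0$ such that
\begin{equation}\label{drift}
\E_x\Theta_\Psi(Z_1,x)\geq c_1\qquad\text{if }\tau_\Psi(x)\geq1.
\end{equation}
Indeed, otherwise Montel's theorem would give a self-map fixing $0$, with $|\det d\Psi_0|^2\leq e^{-1}$ and $\|\Psi(z)\|=\|z\|$ on a sphere. This contradicts the equality case of the Schwarz lemma.

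\begin{lemma}\label{transfer}
Let $g\geq0$ be a Borel function. Assume that $\sum_Eg\leq C_1$ for every separated set $E$ whose image under $\Psi$ lies in a ball of radius $1$. Then
\[
\E_z\big[e^{nX_k}g(Z_k)\big]\leq CC_1(k+1).
\]
\end{lemma}

\begin{proof}
By \eqref{cells}, \eqref{law} and \eqref{defect}, it is enough to bound the sum of $e^{-n\rho(\Psi(z),\Psi(x))}g(x)$ over a separated set in $B(z,k)$. For $0\leq j\leq k$, the shell $j\leq\rho(\Psi(z),\cdot)\leq j+1$ is covered by $Ce^{nj}$ balls of radius $1$. So each shell contributes at most $CC_1$.
\end{proof}

\begin{lemma}\label{avoid}
If $\tau_\Psi(z)\geq1$, then $\PP_z(\xi<\infty)\leq C\tau_\Psi(z)^{-c}$.
\end{lemma}

\begin{proof}
By \eqref{drift} and Azuma's inequality, $\PP_z(\xi\geq k,\ X_k\leq c_1k/2)\leq e^{-ck}$. By Lemma \ref{cover}(i) with $M=1$, the indicator function of $\{\tau_\Psi<1\}$ satisfies the hypothesis of Lemma \ref{transfer} with $C_1=C$. Thus
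\[
\PP_z(\tau_\Psi(Z_k)<1,\ X_k>c_1k/2)\leq C(k+1)e^{-nc_1k/2}.
\]
It follows that $\PP_z(\xi=k)\leq Ce^{-ck}$. Finally, $\xi\geq\log\tau_\Psi(z)/\log H$ by Lemma \ref{harnack}.
\end{proof}

We fix $A=A(n)>1$ such that $\PP_z(\xi<\infty)\leq1/4$ whenever $\tau_\Psi(z)\geq A$.

\subsection{Producing contractions} We return to a normalized Loewner chain. The area theorem shows that the walk often reaches points with many contractions.

\begin{lemma}\label{many}
There are $c_2\in(0,1)$ and $K_0$, depending only on $n$, such that
\[
\PP_z(m_T(Z_K)\geq c_2K)\geq c_2\qquad\text{if }\tau_T(z)\geq A\text{ and }K\geq K_0.
\]
\end{lemma}

\begin{proof}
Decreasing $T$, we may assume $\tau_T(z)=A$. Take $\Psi=\v_{0,T}$ and put $Y:=nX_K-\kappa\tau_T(Z_K)$. By \eqref{drift} and the choice of $A$, $\E_zX_K\geq\frac34c_1K$. By \eqref{mart},
\[
\E_zY=(n-\kappa(n+1))\E_zX_K-\kappa A\geq c_3K
\]
for some $c_3=c_3(n)>0$ and all large $K$. Since $Y\leq nK$, we have $Y\geq c_3K/2$ with probability at least $c_3/(2n)$. On the other hand, Theorem \ref{area} and Lemma \ref{transfer} give
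\[
\E_ze^{Y-q\,m_T(Z_K)}\leq C(K+1).
\]
So the probability that $Y-q\,m_T(Z_K)\geq c_3K/4$ tends to $0$ uniformly as $K\to\infty$. For large $K$, therefore, $q\,m_T(Z_K)\geq c_3K/4$ with probability at least $c_3/(4n)$.
\end{proof}

If a self-map $\Psi$ satisfies $|d\Psi_x|\leq1-\al$, then $|d\Psi|\leq1-\al/2$ on a ball of fixed radius about $x$, by the Cauchy estimates. Integrating along geodesics, we find $\beta=\beta(n)\in(0,1)$ such that
\begin{equation}\label{shrink}
\Psi(B(x,r))\subset B\big(\Psi(x),r-\beta\min\{r,1\}\big)\qquad\forall r>0.
\end{equation}

\begin{definition}
A point $x$ is {\sl $R$-shielded} at time $T$ if there is $t\leq T$ with $\tau_t(x)\geq A$ and $\v_{t,T}(B(x(t),R))\subset B(x(T),1)$.
\end{definition}

Let $j:=\lceil A/\al\rceil$ and suppose $m_T(x)\geq j+l$. Take $t=s_j$ in Definition \ref{contractions} and apply \eqref{shrink} to the next $l$ contractions. This shows that $x$ is $\beta l$-shielded. Hence Lemma \ref{many}, with a larger $K_0$, gives $c_0=c_0(n)\in(0,1)$ such that
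\begin{equation}\label{shield}
\PP_z(Z_K\text{ is $c_0K$-shielded at time }T)\geq c_0\quad\text{if }\tau_T(z)\geq A,\ K\geq K_0.
\end{equation}

\subsection{The oscillation bound} The next estimate is uniform over all chains and all times.

\begin{proposition}\label{osc}
There is $R_0=R_0(n)$ such that, for every normalized Loewner chain, all $T,R>0$ and all $z\in\B$,
\[
\PP_z\Big(\sup_k\rho(\v_{0,T}(Z_k),z(T))>R\Big)\leq\PP_z(\xi<\infty)+\frac{R_0}R,
\]
where $\xi$ refers to $\Psi=\v_{0,T}$.
\end{proposition}

\begin{proof}
Put
\[
u_N(z):=\E_z\max_{k\leq\min\{\xi,N\}}\rho(\v_{0,T}(Z_k),z(T)),
\]
and let $\DD(N)\leq N$ be the supremum of $u_N(z)$ over all chains, all $T$ and all $z$. By Markov's inequality, it is enough to prove that $\DD$ is bounded. The function $\DD$ is nondecreasing, and it is subadditive by the Markov property. So $d:=\lim\DD(N)/N$ exists.

Suppose $1\leq\tau_T(z)<A$, and let $\zeta$ be the first time at which $\tau_T(Z_k)\notin[1,A)$. Up to that time $\tau_T(Z_k)\leq HA$. By \eqref{mart}, \eqref{drift} and optional stopping, $\E_z\zeta\leq C$. Each step moves $\v_{0,T}(Z_k)$ by at most $1$. Therefore $\DD(N)$ exceeds the supremum of $u_N(z)$ over points with $\tau_T(z)\geq A$ by at most $C$.

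For such points we use $u_{K+N}(z)\leq\DD(K)+\E_zu_N(Z_K)$. Let $\DD_K(N)\leq\DD(N)$ be the supremum of $u_N(x)$ restricted to points $x$ which are $c_0K$-shielded at time $T$. From \eqref{shield} we obtain, for $K\geq K_0$,
\begin{equation}\label{key}
\DD(K+N)\leq C+\DD(K)+\DD(N)-c_0\big(\DD(N)-\DD_K(N)\big).
\end{equation}
We use this inequality twice.

First, if $x$ is $c_0K$-shielded, the first $\lfloor c_0K\rfloor$ steps of the walk from $x$ are mapped by $\v_{0,T}$ into $B(x(T),1)$. Thus
\[
\DD_K(K)\leq1+\DD(K-\lfloor c_0K\rfloor).
\]
Take $N=K$ in \eqref{key}, divide by $K$ and let $K\to\infty$. We get $2d\leq2d-c_0^2d$. Hence $d=0$, that is, $\DD(K)=o(K)$.

Second, fix $N$ and take $K:=K_0+\lceil4\DD(N)/c_0\rceil$. Let $x$ be $c_0K$-shielded, with corresponding time $t$. Apply the definitions of $A$ and $\DD$ to the map $\v_{0,t}$:
\[
\PP_x\Big(\max_{k\leq N}\rho(\v_{0,t}(Z_k),x(t))>c_0K\Big)\leq\frac14+\frac{\DD(N)}{c_0K}\leq\frac12.
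\]
So $\v_{0,T}(Z_k)$ leaves $B(x(T),1)$ within $N$ steps with probability at most $1/2$. At the first exit it is still in $B(x(T),2)$. The strong Markov property gives $\DD_K(N)\leq2+\DD(N)/2$. Since $\DD(N)\leq\DD(K+N)$, it follows from \eqref{key} that
\[
\frac{c_0}2\DD(N)\leq C+\DD\big(K_0+\lceil4\DD(N)/c_0\rceil\big).
\]
As $\DD(K)=o(K)$, this bounds $\DD(N)$ independently of $N$.
\end{proof}

\section{The class $S^0(\B^n)$ in the Hardy space}\label{hardy}

The walk started at $0$ is rotation invariant. Also, $\delta(Z_k,0)-2k\log\cosh\frac12$ is a martingale with bounded increments, so $\|Z_k\|\to1$ almost surely. The spherical means of a plurisubharmonic function increase with the radius. Hence, for holomorphic $g:\B\to\C^n$ and $p>0$,
\begin{equation}\label{means}
\sup_{0<r<1}\int_{\de\B}\|g(r\zeta)\|^p\,d\sigma(\zeta)\leq\liminf_{k\to\infty}\E_0\|g(Z_k)\|^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
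Let $(f_t)$ be a normal Loewner chain with $f_0=f$, and put $F:=\max\{1,\|f\|\}$. Each $e^{-t}f_t$ belongs to $S^0(\B)$, so it satisfies \eqref{growth}, and $f=f_t\circ\v_{0,t}$.

Suppose $F(z)\leq R$. The lower bound in \eqref{growth} gives $\|z(t)\|\leq1/2$ for $t\geq\log(8R)$. Then $\rho(0,z(t))<2$, and $\psi_t(z(t))\geq H^{-2}$ by \eqref{psi}. Putting $T_R:=\log(8R)+AH^2$, we have by \eqref{clock}
\begin{equation}\label{TR}
z(T_R)\in B(0,2),\qquad\tau_{T_R}(z)\geq A\qquad\text{if }F(z)\leq R.
\end{equation}

Take $R=F(z)$. By Proposition \ref{osc}, with $\PP_z$-probability at least $1/2$ all the points $\v_{0,T_R}(Z_k)$ lie in $B(0,2+4R_0)$. Also, $\v_{0,T_R}(B(z,1))\subset B(0,3)$. The upper bound in \eqref{growth} now gives $C_2=C_2(n)>1$ such that
\[
\PP_z\Big(\sup_kF(Z_k)>C_2F(z)\Big)\leq\frac12,\qquad F\leq C_2F(z)\ \text{ on }B(z,1).
\]
When $F(Z_k)$ first exceeds $C_2^{2j}$, it is at most $C_2^{2j+1}$. By the strong Markov property and induction,
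\[
\PP_0\Big(\sup_kF(Z_k)>C_2^{2j}\Big)\leq2^{-j}\qquad\forall j\geq0.
\]
Choose $p\in(0,1)$ with $C_2^{4p}<2$. Then
\begin{equation}\label{moment}
\E_0\sup_kF(Z_k)^{2p}\leq C,
\end{equation}
and the first assertion follows from \eqref{means}.

For compactness, we claim that for every $\e>0$ there is $N$, independent of $f\in S^0(\B)$, such that
\begin{equation}\label{tail}
\PP_0\Big(\sup_{k\geq N}\|f(Z_k)-f(Z_N)\|>\e\Big)\leq\e.
\end{equation}
By \eqref{moment}, choose $R\geq1$ with $\PP_0(\sup_kF(Z_k)>R)\leq\e/3$, and let $T:=T_R$. The maps $f_T$ are uniformly Lipschitz on $B(0,3)$. Choose $\e'\in(0,1)$ so that points of this ball at distance at most $\e'$ have images at Euclidean distance at most $\e/2$.

There is $m_0$ with the following property: if $F(x)\leq R$ and $m_T(x)\geq m_0$, then
\begin{equation}\label{settle}
\PP_x\Big(\sup_k\|f(Z_k)-f(x)\|>\e/2\Big)\leq\e/3.
\end{equation}
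Indeed, let $t$ be the end of the first $\lfloor m_0/2\rfloor$ contractions, so that $\tau_t(x)\geq\al\lfloor m_0/2\rfloor$. Let $m_0$ be large. By Lemma \ref{avoid} and Proposition \ref{osc}, the points $\v_{0,t}(Z_k)$ stay in $B(x(t),6R_0/\e)$ with probability at least $1-\e/3$. By \eqref{shrink}, the remaining contractions map this ball into $B(x(T),\e')$. This proves \eqref{settle}.

Take $K\geq K_0$ with $c_2K\geq m_0$. By \eqref{TR} and Lemma \ref{many}, the probability that $F\leq R$ and $m_T<m_0$ at all the points $Z_0,Z_K,\dots,Z_{jK}$ is at most $(1-c_2)^j$. Choose $j$ so that this is at most $\e/3$. Applying \eqref{settle} at the first of these points where $m_T\geq m_0$, we obtain \eqref{tail} with $N=jK$.

Now let $g_i\to g$ uniformly on compacta, with $g_i,g\in S^0(\B)$. For large $i$ we have $\|g_i-g\|\leq\e$ on $B(0,N)$. Then \eqref{tail} gives $\PP_0(\|g_i(Z_k)-g(Z_k)\|>3\e)\leq2\e$ for all $k\geq N$. By \eqref{moment} and the Cauchy--Schwarz inequality,
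\[
\E_0\|g_i(Z_k)-g(Z_k)\|^p\leq(3\e)^p+C\sqrt\e\qquad\forall k\geq N.
\]
Hence $g_i\to g$ in $H^p$ by \eqref{means}. Since $S^0(\B)$ is compact for uniform convergence on compacta, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fatou}]
By \cite{GKP}, there are a normal Loewner chain $(g_t)$ and a univalent map $\Phi:\C^n\to\C^n$ with $f_t=\Phi\circ g_t$. The two chains have the same transition maps. Functions in $H^p$ have finite admissible limits almost everywhere \cite[Section 5.6]{Ru}. So $g_0$ has such limits, and hence so does $f_0$. If $\|\v_{0,t}(z)\|>1/2$, then $\|g_0(z)\|\geq e^t/8$ by \eqref{growth}. The estimate follows from Theorem \ref{main}, Fatou's lemma and Chebyshev's inequality.
\end{proof}

\begin{remark}
The exponent $p$ comes partly from compactness arguments, and we do not determine its best value. The starlike map $z\mapsto z/(1-z_1)^2$ shows that necessarily $p<n/2$. Theorem \ref{main} concerns means over the whole sphere, and gives no uniform $H^p$ bound on individual complex lines.
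\end{remark}

\end{document}
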